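\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, fullpage}
\title{\vspace{-1cm} Minimizing the number of faces in a complex of given minimum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{THM}{Theorem}[section]
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{LEMMA}[THM]{Lemma}
\newtheorem{PROB}[THM]{Problem}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}
\maketitle

\begin{abstract}
  Let $m(s)$ be the infimum of the number of nonempty faces per vertex in a
  simplicial complex whose vertices each lie in more than $s$ faces.
  Determining $m(s)$ is a long-standing problem on traces of finite sets.
  We solve it asymptotically: for all $s$, a lower bound of Frankl is correct
  up to $O(s/\log^3 s)$, and this error is best possible. We also determine
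  $m(2^{d-1}-c)$ exactly in new ranges with $c>d$, and show that $m$ contains
  a copy of itself below each large power of two.
\end{abstract}

\section{Introduction} \label{sec:introduction}

Let $m(n,s)$ be the largest integer $m$ such that, for every family of at most
$m$ subsets of $[n]$, some point can be deleted so that the number of distinct
sets drops by at most $s$. Let $m(s)=\lim_{n\to\infty} m(n,s)/n$. Bondy
\cite{B72} proved that $m(0)=1$, and Bollob\'as (see \cite{Lo07}) that
$m(1)=3/2$. Frankl \cite{F83} reduced the question to simplicial complexes,
and his argument gives the general bound
\begin{equation}\label{eq:frankl}
  m(s-1)\ \geq\ W(s):=\sum_{i=0}^{s-1}\frac{1}{b(i)+1}\,,
\end{equation}
where $b(i)$ is the number of ones in the binary expansion of $i$. Equality
holds when $s$ is a power of two. The following problem is discussed by
F\"uredi and Pach \cite{FP94} and by Frankl and Tokushige \cite{FT18}.

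\begin{PROB}\label{prob:main}
  Determine or estimate $m(s)$ for all $s$.
\end{PROB}

Apart from small values of $s$, progress has been confined to the immediate
vicinity of the powers of two. Frankl and Watanabe \cite{FW94} found
$m(2^{d-1})$ and $m(2^{d-1}-2)$. Piga and Sch\"ulke \cite{PS21} proved that
$m(2^{d-1}-c)=(2^d-c)/d$ for $1\leq c\leq d/4$. This was extended to all $c<d$
by Li, Ma and Rong \cite{LMR24} for $d\geq 50$, and independently by Reiher and
Sch\"ulke \cite{RS25} for every $d$. Li, Ma and Rong also showed that for
$c=d\geq 50$ the numerator drops by $1/2$. For general $s$, we know of no
earlier upper bound beyond the order of magnitude $s/\log s$, which follows
from monotonicity.

In this note we solve Problem \ref{prob:main} asymptotically. All logarithms
are to base two. Write $B(s)=\sum_{i<s}b(i)$. By the Trollope--Delange formula
\cite{D75}, $B(s)/s=\frac12\log s+\Phi(\log s)$, where $\Phi$ is an explicit
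continuous, nowhere differentiable function of period one.

\begin{THM}\label{thm:asym}
  As $s\to\infty$,
  \[
    m(s-1)=\frac{2s}{\log s+1+2\Phi(\log s)}+O\Big(\frac{s}{\log^3 s}\Big).
  \]
  Moreover $m(s-1)-W(s)=O(s/\log^3 s)$, and this difference is
  $\Omega(s/\log^3 s)$ when $s=3\cdot 2^k$.
\end{THM}

We also obtain exact values beyond $c=d$. When $c$ is linear in $d$, the answer
is expressed by the function $m$ itself.

\begin{THM}\label{thm:self}
  Let $x>0$ be a real number different from $m(0),m(1),\ldots$, and let
  $\delta$ be the number of integers $s\geq0$ with $m(s)<x$. If $c=c(d)$ are
  integers with $c/d\to x$, then for all large $d$,
  \[
    m(2^{d-1}-c)=\frac{2^d-c-\delta}{d}\,.
  \]
\end{THM}

Thus the correction $\delta$ equals $0,1,2,3,4$ on the successive intervals cut
out by $0,1,\frac32,2,\frac73,\frac{17}6$, and only the first interval was
covered before. Some values can be found even when $c$ is exponential in $d$.

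\begin{THM}\label{thm:exp}
  There is a constant $C$ with the following property. Let $j$ be a divisor of
  $d$ with $d\geq Cj$, and put $c_0=\frac dj(2^j-1)-2^{j-1}+2$. If
  $c_0\leq c\leq c_0+d/2-C$, then $m(2^{d-1}-c)=(2^d-c-2^{j-1})/d$.
\end{THM}

Our lower bounds partly resemble the argument by which Gan, Loh and Sudakov \cite{GLS15}
maximized the number of independent sets of a fixed size under a minimum degree
condition. They applied the Kruskal--Katona theorem in each neighborhood to
control one local count by another, and they worked in the complement. Here the
first step shows that a vertex which contributes little lies in an almost
complete simplex. A different complementation turns the faces missing from that simplex into a
smaller instance of the same problem. The vertex weights we use are Frankl's
\cite{F83}, and averaging them over almost complete simplices is also central
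to \cite{LMR24, PS21, RS25}.

\section{Proof}

A \emph{complex} on a finite set $V$ is a family $\cF$ of subsets of $V$, called
faces, which is closed under taking subsets. The \emph{degree} $\deg(v)$ is the
number of faces containing $v$, and the \emph{link} of $v$ is the complex
$\{F\setminus\{v\}: v\in F\in\cF\}$. For $D\geq1$, let $\mu(D)$ be the infimum
of $(|\cF|-1)/|V|$ over all complexes with minimum degree at least $D$.
Frankl's reduction \cite{F83} and subadditivity under disjoint unions give
$m(s)=\mu(s+1)$. The \emph{weight} of a vertex is $w(v)=\sum_{F\ni v}1/|F|$, so
the weights add up to the number of nonempty faces.

We use the Kruskal--Katona theorem in the following form, due to Katona
\cite{K78}.

\begin{THM}\label{thm:kk}
  If $\cL$ is a complex with $D$ faces and $f$ is nonincreasing, then
  $\sum_{A\in\cL}f(|A|)\geq\sum_{i<D}f(b(i))$.
\end{THM}

Taking $f(x)=1/(x+1)$ in a link gives $w(v)\geq W(\deg(v))$, and hence
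\eqref{eq:frankl}. The function $1/(x+1)+x/(d+1)^2$ is still nonincreasing on
$\{0,\ldots,d\}$. So every complex $\cL$ with $D\leq 2^d$ faces satisfies
\begin{equation}\label{eq:local}
  \sum_{A\in\cL}\frac1{|A|+1}\ \geq\ W(D)+\frac{1}{(d+1)^2}
  \Big(B(D)-\sum_{A\in\cL}|A|\Big).
\end{equation}
Note that $\sum_{A\in\cL}|A|$ is the number of edges spanned by $\cL$ in the
hypercube.

Our first lemma says that a shortage of degree can be repaired cheaply. For an
integer $x\geq0$, let $y$ be the least nonnegative integer with $y-b(y)\geq x$.
Write $y=\sum_{j\in J(x)}2^j$, and put $\rho(x)=\sum_{j\in J(x)}2^{j+1}/(j+1)$.
If $x\leq 2^i$, then $y=x+O(i+1)$, and so
\begin{equation}\label{eq:rho}
  \rho(x)\leq\frac{2y}{i+1}+\sum_{j<i}\frac{2^{j+1}(i-j)}{(i+1)(j+1)}
  \leq\frac{2x}{i+1}+O\Big(\frac{2^i}{(i+1)^2}\Big).
\end{equation}

\begin{LEMMA}\label{lem:repair}
  Let $\cF$ be a complex on $V$, and let $x_v=\max\{D-\deg(v),0\}$. Then
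  $|V|\mu(D)\leq|\cF|+\sum_v\rho(x_v)$.
\end{LEMMA}

\begin{proof}
  Let $\Omega=\prod_{j=0}^t[j+1]$, where $t$ exceeds every element of every
  $J(x_v)$. Place a copy of $\cF$ on $V\times\{\omega\}$ for each
  $\omega\in\Omega$. For each $v$, each $j\in J(x_v)$ and each line $\Lambda$
  of the box $\Omega$ in direction $j$, add all subsets of
  $\{v\}\times\Lambda$. Two lines share at most one point. Hence $(v,\omega)$
  gains $\sum_{j\in J(x_v)}(2^j-1)\geq x_v$ faces of size at least two. The
  resulting complex has minimum degree at least $D$, has $|V||\Omega|$
  vertices, and has at most $|\Omega|(|\cF|+\sum_v\rho(x_v))$ nonempty faces.
\end{proof}

The next two lemmas together give Theorem \ref{thm:asym}.

\begin{LEMMA}\label{lem:asym}
  Let $\beta=B(D)/D$. Both $\mu(D)$ and $W(D)$ equal
  $2D/(2\beta+1)+O(D/\log^3D)$.
\end{LEMMA}

\begin{proof}
  Since $\mu\geq W$, it is enough to bound $\mu$ from above and $W$ from below.
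  Let $\ell=\lceil\log 2D\rceil$, and let $\cF$ be the complex on
  $\{0,\ldots,\ell-1\}$ formed by the binary supports of $0,1,\ldots,2D-1$. The
  vertex $i$ has degree $D-x_i$ with $0\leq x_i\leq2^i$. The degrees add up to
  $B(2D)=D(2\beta+1)$, so $E:=\sum x_i=D(\ell-2\beta-1)$. By \eqref{eq:rho},
  \[
    \sum_{i<\ell}\rho(x_i)\leq\frac{2E}{\ell}+
    \sum_{i<\ell}O\Big(\frac{2^i(\ell-i)}{(i+1)\ell}+\frac{2^i}{(i+1)^2}\Big)
    =\frac{2E}\ell+O\Big(\frac D{\ell^2}\Big).
  \]
  Lemma \ref{lem:repair} and the inequality $1+u\leq1/(1-u)$ for $u<1$ now give
  \[
    \mu(D)\leq\frac{2D}{\ell}\Big(1+\frac{E}{D\ell}\Big)+O\Big(\frac D{\ell^3}\Big)
    \leq\frac{2D}{2\beta+1}+O\Big(\frac D{\ell^3}\Big).
  \]

  For the lower bound, write $D=\sum_{r\geq0}2^{e_r}$ with $e_0>e_1>\cdots$, and
  cut $\{0,\ldots,D-1\}$ into consecutive intervals of these lengths. On
  interval $r$, the quantity $b(i)+1$ is distributed as
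  $r+1+\mathrm{Bin}(e_r,1/2)$. This is symmetric about $M_r=e_r/2+r+1$ and has
  variance $e_r/4$. As $1/y\geq\sum_{k=0}^3(M_r-y)^k/M_r^{k+1}$ for $y>0$, the
  average of $1/(b(i)+1)$ on this interval is at least
  \[
    \frac1{M_r}+\frac{e_r}{4M_r^3}=\frac1{M_r}+\frac1{2M_r^2}-\frac{r+1}{2M_r^3}\,.
  \]
  Average over $r$ with weights $2^{e_r}/D$. Put $g_r=e_0-e_r\geq r$. The weight
  of interval $r$ is at most $2^{-g_r}$, and $2M_r\geq(e_0+1)/(g_r+1)$, so the
  last term contributes $O(\ell^{-3})$. The $M_r$ have mean
  $\beta+1=\ell/2+O(1)$. By convexity, the first two terms contribute at least
  \[
    \frac1{\beta+1}+\frac1{2(\beta+1)^2}=\frac2{2\beta+1}-O(\ell^{-3}).\qedhere
  \]
\end{proof}

To see that the error is needed, we use the stability theorem of Ellis, Keller
and Lifshitz \cite{EKL18} for the edge-isoperimetric inequality.

\begin{THM}\label{thm:ekl}
  There is an absolute constant $C_1$ such that the following holds. If a set
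  of $D$ vertices of a hypercube spans $B(D)-l$ edges, then it differs in at
  most $C_1l$ elements from the image of $\{0,\ldots,D-1\}$, written in binary,
  under an automorphism of the hypercube.
\end{THM}

\begin{LEMMA}\label{lem:sharp}
  If $D=3\cdot2^{d-2}$ and $d$ is large, then $\mu(D)\geq W(D)+\Omega(D/d^3)$.
\end{LEMMA}

\begin{proof}
  Consider a complex on $V$ with minimum degree at least $D$, and let
  $\eta=1/30$. A \emph{model} is a family
  $\{A\subseteq Y:\{p,q\}\not\subseteq A\}$, where $|Y|=d$ and $p,q\in Y$ are
  distinct. It has $D$ members. Call $v$ \emph{good} if its link differs in at
  most $\eta D$ sets from a model with $v\notin Y$, and \emph{bad} otherwise.

  We first show that a bad vertex $u$ has $w(u)\geq W(D)+\Omega(D/d^2)$. If
  $\deg(u)>(1+\eta/2)D$, this follows from $w(u)\geq W(\deg(u))$. Otherwise,
  take a subcomplex $\cL$ of the link with exactly $D$ faces. It differs from
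  every model in more than $\eta D/2$ sets. By \eqref{eq:local} and Theorem
  \ref{thm:ekl}, we are done unless $\cL$ differs in at most $\eta D/2$ sets
  from an image $\cG$ of a model under an automorphism of the hypercube. Such a
  $\cG$ consists of three parallel subcubes of size $D/3$. If $\cG$ is a
  complex, it is a model, which is impossible. If it is not, then deleting a
  suitable element from all sets of one subcube moves that subcube outside
  $\cG$. But $\cL$ is a complex, so then
  $|\cL\setminus\cG|\geq D/3-\eta D/2$, which is impossible too.

  Next let $v$ be good, with model $(Y,p,q)$, and put $Z=Y\setminus\{p,q\}$. We
  claim that $Z\cup\{p\}$ contains a bad vertex. All but $2\eta D$ members of
  $\cH=\{A\subseteq Y\cup\{v\}:\{p,q\}\not\subseteq A\}$ are faces. Suppose
  that $p$ is good, with model $(Y',p',q')$. Then all but $3\eta D<D/6$ of the
  $2D/3$ subsets of $Z\cup\{v\}$ belong to this model. So $Z\cup\{v\}$ is
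  contained in $Y'$ and does not contain both $p'$ and $q'$. We may therefore
  assume that $Y'=Z\cup\{v,q'\}$. Choose $z\in Z\setminus\{p'\}$. The model of
  $p$ gives at least $D/6-\eta D$ faces containing $p$, $q'$ and $z$. None of
  them is in $\cH$, since either $q'=q$ or $q'\notin Y\cup\{v\}$. Hence
  $\deg(z)\geq D+D/6-3\eta D>(1+\eta)D$, and $z$ is bad.

  Assign each good $v$ to a bad $u\in Z\cup\{p\}$. Then $u$ and $v$ lie together
  in at least $D/4$ faces of size at most $d$. There are at most $dw(u)$ faces
  of size at most $d$ containing $u$, so at most $4d^2w(u)/D$ vertices are
  assigned to $u$. Since $W(D)=\Theta(D/d)$, a bad vertex has
  $w(u)=\Omega(D/d)$ and $w(u)-W(D)=\Omega(w(u)/d)$. Therefore
  \[
    |V|\leq\sum_{u\text{ bad}}O\Big(\frac{d^2w(u)}D\Big)
    \leq O\Big(\frac{d^3}D\Big)\sum_{v\in V}\big(w(v)-W(D)\big).\qedhere
  \]
\end{proof}

We turn to exact values. Put $r(0)=0$ and $r(x)=x/(\log x+3)$ for $x\geq1$. By
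\eqref{eq:rho} there is a constant $K\geq2$ with $\rho(x)\leq(K-1)r(x)$ for all
$x$. Fix $\varepsilon=1/(20K)$. Theorems \ref{thm:self} and \ref{thm:exp} will
both follow from the next statement.

\begin{PROP}\label{prop:exact}
  Let $d$ be large, and let $1\leq c\leq2^{\varepsilon d}$ and $\delta\geq0$ be
  integers. Suppose that
  \begin{enumerate}
    \item[(a)] some complex on $[d]$ has minimum degree at least $\delta$ and at
      most $c-1+\delta$ faces;
    \item[(b)] $d\mu(\delta+i)\geq c+\delta+Ki$ whenever $i\geq1$ and
      $\delta+i\leq2^{4\varepsilon d}$.
  \end{enumerate}
  Then $d\mu(2^{d-1}-c+1)=2^d-c-\delta$.
\end{PROP}

\noindent\textbf{Remark.} We allow the empty family as a complex, so (a) always
holds when $\delta=0$.

\medskip

The proof needs stability only for subcubes, where a short direct argument is
available.

\begin{LEMMA}\label{lem:cube}
  Let $\eta<1/6$, and let $\cL$ be a complex with $\ell\geq1$ faces and
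  $2\sum_{A\in\cL}|A|\geq\ell(\log\ell-\eta)$. Then there is a set $Y$ with
  $(1-2\eta)|Y|\leq\log\ell$ which contains all but at most $\eta\ell$ of the
  faces.
\end{LEMMA}

\begin{proof}
  Any $N$ vertices of a hypercube span at most $\frac12N\log N$ edges
  \cite{H64}. For a set $S$, let $p=p(S)$ be the proportion of faces that meet
  $S$. Each of these has at most one neighbor in the hypercube that avoids $S$.
  Applying the edge bound to both classes of faces, we get
  \[
    2\sum_{A\in\cL}|A|\leq\ell\big(\log\ell-H(p)+2p\big),
  \]
  where $H$ is the binary entropy function. Thus $H(p)-2p\leq\eta$. By
  concavity, $H(p)-2p\geq\min\{p,\frac12-p\}$ on $[0,\frac12]$. So every $S$ has
  $p(S)\leq\eta$ or $p(S)\geq\frac12-\eta$.

  Let $Y$ consist of the points $y$ with $p(\{y\})\geq\frac12-\eta$. Starting
  from $S=\emptyset$, add the other points one at a time. Each raises $p(S)$ by
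  at most $\eta$, and $2\eta<\frac12-\eta$, so $p(S)$ stays at most $\eta$.
  Finally, $(\frac12-\eta)|Y|\ell\leq\sum|A|\leq\frac12\ell\log\ell$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exact}]
  Put $D=2^{d-1}-c+1$. We begin with complementation. Let $\cF$ be a complex on
  a $d$-set $Q$, and let $\cC=\{Q\setminus A:A\subseteq Q,\ A\notin\cF\}$. Then
  $\cC$ is a complex, and the same operation recovers $\cF$ from $\cC$. If we
  write $|\cC|=c-1+\delta'$, then
  \begin{equation}\label{eq:cmp}
    |\cF|-1=2^d-c-\delta',\qquad
    \deg_\cF(v)=D-\big(\delta'-\deg_\cC(v)\big).
  \end{equation}
  A degree is at most half the number of faces, so (a) forces $\delta<c$. We can
  therefore add faces to the complex in (a) until it has exactly $c-1+\delta$.
  Taking it as $\cC$ gives $d\mu(D)\leq2^d-c-\delta$.

  Conversely, consider any complex with minimum degree at least $D$. We must
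  show that the average weight is at least $(2^d-c-\delta)/d$. Put $w_0=2^d/d$.
  Since $W(2^{d-1})=(2^d-1)/d$, every vertex has weight at least
  $W(D)\geq w_0-c$. Call $v$ \emph{heavy} if $w(v)>w_0+2^{2\varepsilon d}$, and
  \emph{ordinary} otherwise.

  Let $v$ be ordinary, and let its link $\cL$ have $\ell$ faces. The increments
  of $W$ up to $2^d$ are at least $1/(d+1)$, so $\ell\geq D$ and
  $W(\ell)\leq w(v)$ give $\ell=2^{d-1}+O(d2^{2\varepsilon d})$. It follows that
  $2B(\ell)$ and $\ell\log\ell$ both equal
  $(d-1)2^{d-1}+O(d^22^{2\varepsilon d})$. Also
  $w(v)-W(\ell)\leq2^{2\varepsilon d}+c$. By \eqref{eq:local}, Lemma
  \ref{lem:cube} applies with $\eta=2^{3\varepsilon d}/\ell$. The resulting set
  $Y$ has $|Y|<d$ and $2^{|Y|}\geq(1-\eta)\ell>2^{d-2}$, so $Q_v=Y\cup\{v\}$ has
  exactly $d$ elements.

  At most $2^{3\varepsilon d}$ faces containing $v$ are not contained in $Q_v$.
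  Hence at most $2^{3\varepsilon d}+c$ subsets of $Q_v$ containing $v$ are
  non-faces. Adding $v$ to a non-face gives a non-face, so $Q_v$ has at most
  $2^{4\varepsilon d}$ non-faces in all. If $u\in Q_v$ is ordinary, then
  $Q_u=Q_v$. Indeed, otherwise at least $2^{d-2}-2^{4\varepsilon d}$ faces
  containing $u$ would not be contained in $Q_u$.

  Let each heavy vertex $u$ pass weight $c$ to every ordinary $v$ with
  $u\in Q_v$. Such $u$ and $v$ lie together in at least $2^{d-3}$ faces of size
  at most $d$. As in Lemma \ref{lem:sharp}, the number of recipients is thus at
  most $d^2w(u)/2^{d-3}=8dw(u)/w_0$. So $u$ keeps at least
  \[
    (w_0+2^{2\varepsilon d})(1-8cd/w_0)\geq w_0+2^{2\varepsilon d}-16cd\geq w_0,
  \]
  and each recipient also ends with at least $w_0$. The remaining vertices are
  partitioned by those sets $Q_v$ which consist of ordinary vertices only. It
  suffices to show that each such set $Q$ has total weight at least
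  $2^d-c-\delta$.

  Define $\cC$ and $\delta'$ as in \eqref{eq:cmp} from the faces inside $Q$, and
  note that $\delta'\leq2^{4\varepsilon d}$. Each $v\in Q$ lies in at least
  $x_v=\max\{\delta'-\deg_\cC(v),0\}$ faces not contained in $Q$. If $x_v\geq1$,
  then at least $x_v$ of these have size at most $\lceil\log x_v\rceil+2$. To
  see this, suppose that one of them is larger. It has a subface of exactly
  that size containing $v$ and a vertex outside $Q$, and at least $x_v$ subsets
  of this subface contain both vertices. So these faces contribute at least
  $r(x_v)$ to $w(v)$. With $R=\sum_{v\in Q}r(x_v)$, we obtain
  \[
    \sum_{v\in Q}w(v)\geq2^d-c-\delta'+R.
  \]
  If $\delta'\leq\delta$ we are done. Otherwise write $\delta'=\delta+i$.
  Condition (b) and Lemma \ref{lem:repair}, applied to $\cC$, give
  \[
    c+\delta+Ki\leq d\mu(\delta')\leq c-1+\delta+i+(K-1)R.
  \]
  Hence $R\geq i$, as required.
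\end{proof}

To check (b) we use one observation. If $d$ is large and
$D_1\leq D_2\leq2^{4\varepsilon d}$, then each increment of $W$ up to $D_2$ is at
least $1/(4\varepsilon d+1)$, and so
\begin{equation}\label{eq:incr}
  d\mu(D_2)\geq dW(D_2)\geq dW(D_1)+2K(D_2-D_1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:self}]
  The function $\mu$ is nondecreasing and unbounded, so $\delta$ is finite and
  $\mu(\delta+1)>x$. If $\delta\geq1$, then $\mu(\delta)<x$, and we can fix a
  complex of minimum degree at least $\delta$ with $x'<x$ nonempty faces per
  vertex. Cover $[d]$ by disjoint copies of it and one full simplex, the latter
  on a bounded number of vertices exceeding $\delta$. This gives
  $x'd+O(1)\leq c-1+\delta$ faces, so (a) holds.

  For (b), fix $D_1$ with $W(D_1)>x+1$. If $\delta+i\leq2D_1$, then $i$ is
  bounded, and (b) follows from $\mu(\delta+i)\geq\mu(\delta+1)>x$. Otherwise
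  \eqref{eq:incr} gives $d\mu(\delta+i)\geq(x+1)d+K(\delta+i)$, which suffices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exp}]
  Let $\delta=2^{j-1}$. If $C$ is large enough, then $d$ is large and
  $c\leq2^{\varepsilon d}$. The union of $d/j$ disjoint full simplices on $j$
  vertices each has minimum degree $\delta$ and $c_0-1+\delta$ faces, which
  gives (a). We have $dW(\delta)=c_0+\delta-2$ and
  $W(\delta+1)=W(\delta)+\frac12$. So by \eqref{eq:incr},
  \[
    d\mu(\delta+i)\geq c_0+\delta-2+\frac d2+K(i-1)\geq c+\delta+Ki,
  \]
  provided that $C\geq K+2$. This is (b).
\end{proof}

\section{Concluding remarks} \label{sec:conclusion}

The exact form of Problem \ref{prob:main} remains open, and Theorem
\ref{thm:self} suggests why. The jumps of $\delta$ as a function of $x$ occur at
the numbers $m(0),m(1),\ldots$. So the values of $m$ within distance $O(d)$
below $2^{d-1}$, for large $d$, already determine $m$ everywhere. At the
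excluded values of $x$, it can pay to add a few faces between different
simplices. The half step found by Li, Ma and Rong \cite{LMR24} at $c=d$ is the
first instance of this, with $x=m(0)$.

It would also be interesting to find the next term in Theorem \ref{thm:asym}.
The ratio of $m(s-1)-W(s)$ to $s/\log^3s$ is bounded, vanishes at $s=2^k$, and
stays away from zero at $s=3\cdot2^k$. We do not know whether it is
asymptotically a periodic function of $\log s$.

\begin{thebibliography}{99}

\bibitem{B72} J.~A. Bondy, Induced subsets, \emph{J. Combin. Theory Ser. B}
  \textbf{12} (1972), 201--202.

\bibitem{D75} H. Delange, Sur la fonction sommatoire de la fonction ``somme des
  chiffres'', \emph{Enseign. Math.} \textbf{21} (1975), 31--47.

\bibitem{EKL18} D. Ellis, N. Keller and N. Lifshitz, On the structure of subsets
  of the discrete cube with small edge boundary, \emph{Discrete Anal.} (2018),
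  Paper 9.

\bibitem{F83} P. Frankl, On the trace of finite sets, \emph{J. Combin. Theory
  Ser. A} \textbf{34} (1983), 41--45.

\bibitem{FT18} P. Frankl and N. Tokushige, \emph{Extremal Problems for Finite
  Sets}, Amer. Math. Soc., 2018.

\bibitem{FW94} P. Frankl and M. Watanabe, Some best possible bounds concerning
  the traces of finite sets, \emph{Graphs Combin.} \textbf{10} (1994), 283--292.

\bibitem{FP94} Z. F\"uredi and J. Pach, Traces of finite sets: extremal problems
  and geometric applications, in \emph{Extremal Problems for Finite Sets},
  Bolyai Soc. Math. Stud. 3, 1994, 251--282.

\bibitem{GLS15} W. Gan, P.-S. Loh and B. Sudakov, Maximizing the number of
  independent sets of a fixed size, \emph{Combin. Probab. Comput.} \textbf{24}
  (2015), 521--527.

\bibitem{H64} L.~H. Harper, Optimal assignments of numbers to vertices,
  \emph{J. Soc. Indust. Appl. Math.} \textbf{12} (1964), 131--135.

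\bibitem{K78} G.~O.~H. Katona, Optimization for order ideals under a weight
  assignment, in \emph{Probl\`emes combinatoires et th\'eorie des graphes},
  CNRS, Paris, 1978, 257--258.

\bibitem{LMR24} M. Li, J. Ma and M. Rong, Exact results on traces of sets,
  preprint, 2024.

\bibitem{Lo07} L. Lov\'asz, \emph{Combinatorial Problems and Exercises}, 2nd ed.,
  AMS Chelsea, 2007.

\bibitem{PS21} S. Piga and B. Sch\"ulke, On extremal problems concerning the
  traces of sets, \emph{J. Combin. Theory Ser. A} \textbf{182} (2021), 105447.

\bibitem{RS25} C. Reiher and B. Sch\"ulke, Minimum degree in simplicial
  complexes, preprint, 2025.

\end{thebibliography}

\end{document}
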